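# Lifting the fog at the speed limit: a Markov chain that provably coarsens ballistically

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quenched vapor condenses into droplets, and these coarsen slowly under local reversible Monte Carlo dynamics. Tartero, Shiratani and Krauth found numerically that a non-reversible lifting of the Metropolis algorithm has a larger coarsening growth exponent. Here we prove that lifting can change this exponent, and we determine its best possible value. For the low-temperature lattice gas in any dimension $d\ge2$, we construct a lifting of the nearest-neighbor Metropolis algorithm under which the domain size grows linearly in time. After a quench in a box of side $L$, it forms a single drop in $O(L^{d+1})$ steps. In the thermodynamic limit, it reaches domains at least this large from every initial configuration. No local algorithm coarsens a quenched vapor faster, up to a constant factor, and every reversible local chain needs at least of order $L^{d+2}$ steps. The Boltzmann distribution is exactly preserved. The lifting stores the free energy released by removing interfaces and borrows from this store to transport matter.

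**Significance.** The evidence that lifting improves the scaling of phase separation in two or more dimensions has been numerical, with an exponent that depends on tuning. This paper gives a proof, for the standard lattice model of liquid and vapor, and it attains the largest exponent that locality allows.

---

Shaken vinaigrette, a quenched alloy and a cold mist all separate in the same way. Small domains appear quickly, and large ones take a very long time. When matter is transported by diffusion, the domain size is predicted to grow as $R\sim t^\alpha$ with $\alpha=1/3$ [1]. The local Metropolis algorithm [2] obeys detailed balance and inherits this slowness.

Lifting [3, 4] adds auxiliary variables to a reversible Markov chain. It reorganizes the moves while keeping the stationary weights and the stationary flows between configurations. Tartero, Shiratani and Krauth [5] simulated one such lifting, event-chain Monte Carlo, in the two-dimensional Lennard-Jones system. They measured a growth exponent above that of the Metropolis algorithm, with a value that depends on the chain length. They concluded that the number of steps needed to reach a single drop, $L^{2+1/\alpha}$, scales better under lifting. Large speedups have since been measured for binary mixtures [6] and for equilibrium fluctuations of lattice models [7].

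Exact analyses of event chains concern one-dimensional systems [8, 9]. There are also general constructions of fast liftings, from multicommodity flows [4] or from clocks and stochastic bridges [10]. These require knowledge of the entire configuration graph, and the fastest of them need a specially prepared initial state. To our knowledge, no proof was available that a lifting improves a coarsening exponent in $d\ge2$, and the best achievable exponent was unknown.

In this paper, we first state a linear growth law for a lifted chain, together with the speed limits that make it optimal. Second, we describe a surgery that removes interfaces and keeps the thermal noise. Third, we turn this surgery into an exact lifting and prove the growth law. The construction uses Peierls' contours [11], Creutz's demon [12], Bennett's accounting of stored information [13] and the reversal rule of Ref. [3]. Driven protocols as Monte Carlo moves appear in Ref. [14].

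Our model is the lattice gas, and our algorithm is designed for the proof. We do not determine the exponent of event-chain Monte Carlo itself.

## Reversible and non-reversible coarsening

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$, $L$ a power of two and $V=L^d$. A configuration $\eta\in\{0,1\}^\Lambda$ contains $\rho V$ particles, for a fixed dyadic rational $0<\rho<1$. We write $\delta=\rho(1-\rho)$. A bond is *broken* if its two ends differ. The energy $H(\eta)$ counts the broken bonds, and $\pi\propto e^{-\beta H}$. At large $\beta$, this system is in liquid–vapor coexistence.

The Metropolis chain $P$ picks a uniform bond and exchanges its ends with probability $\min(1,e^{-\beta\Delta H})$. A dynamics is *local* if each step exchanges the ends of at most one bond. Time $t$ is counted in sweeps of $V$ steps.

A *lifting* is here a Markov chain $\hat P$ on pairs $(\eta,a)$, with a stationary distribution of product form $\pi(\eta)\nu(a)$, such that

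$$\sum_{a,a'}\pi(\eta)\nu(a)\,\hat P\big((\eta,a),(\eta',a')\big)=p\,\pi(\eta)P(\eta,\eta')\qquad(\eta\ne\eta').\tag{1}$$

This is the flow condition of Ref. [4] for the Metropolis chain slowed by a factor $p$. We will have $p\ge1/3$.

As in Ref. [5], we detect domains by coarse-graining. Let $\rho_x$ be the density in the cube $x+[0,r)^d$, and set

$$I_r(\eta)=\frac1V\sum_x\rho_x(1-\rho_x),\qquad R(\eta)=\max\{r\le L:\ I_r(\eta)\le\delta/2\}.$$

The variance of $\rho_x$ over $x$ equals $\delta-I_r$. The *domain size* $R$ is thus the largest scale at which the density retains half of its maximal variance.

**Theorem 1 (ballistic coarsening).** *There are $\beta_0,c,C>0$, depending only on $d$ and $\rho$, with the following property. For each $\beta\ge\beta_0$, there are a time $t_0$ and, for all large $L$, an explicit irreducible and aperiodic lifting of the Metropolis chain. Start it with its lifting variables at rest, an event of $\nu$-probability at least $3/8$. Then the following hold with probability tending to one as $L\to\infty$, uniformly in the initial configuration $\eta_0$.*

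*(a) For every $\eta_0$, we have $R(t)\ge ct$ for all $t_0\le t\le c(\log L)^{1/d}$.*

*(b) If $H(\eta_0)\ge\delta V$, then $R(t)\ge ct$ for all $t_0\le t\le t^*$, where $L\le t^*\le CL$. At time $t^*$, the configuration is a single drop, up to defects that each enclose at most $(\log_2V)^2$ sites and together cover at most $\delta V/(40d)$ sites.*

Part (a) covers every fixed time in the thermodynamic limit. Part (b) covers a quench, because a uniformly random configuration has $H/V\to2d\delta$.

The next theorem provides the benchmarks. Its first part is a counting argument, and its second part follows from a classical heat-kernel bound [15].

**Theorem 2 (speed limits).** *Suppose that $I_r(\eta_0)\ge3\delta/4$ for all $r\ge r_0$, and let $A=\log2+\beta d/2$.*

*(a) Every local dynamics has $R(t)\le\max(r_0,\,8t/\delta)$.*

*(b) For every local Markov chain that is reversible with respect to $\pi$, and for every $t>0$, we have $R(t)\le\max(r_0,\,16\sqrt{At}/\delta)$ except with probability $2e^{-AV}$.*

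For a uniformly random configuration, the mean of $\delta-I_r$ is at most $\delta r^{-d}$. By Markov's inequality and a union bound, the hypothesis then holds with probability at least $1-4/(r_0-1)$.

The optimal growth exponent of liftings is therefore exactly $\alpha=1$, while reversible local chains have $\alpha\le1/2$. Reaching $R\propto L$ takes $\Theta(L^{d+1})$ steps under the lifting and $\Omega(L^{d+2})$ steps under any reversible local chain. The speedup is at least of order $L$. It is of order $L^2$ if the Metropolis exponent has its predicted value $1/3$.

## Contour surgery

A local routine that simply sorts particles into large domains does not preserve $\pi$, because it destroys entropy. A lifting must pay for this entropy. At domain size $b$, the interfaces supply only of order $V/b$ in free energy, while the thermal noise carries entropy of order $V$. We therefore remove long interfaces and keep the noise.

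We fix the constants

$$\varepsilon=\frac{\delta}{40d},\qquad \beta_0=\frac{4d}{\varepsilon}+1,\qquad M=\lfloor\beta\rfloor,\qquad\lambda=\frac\beta M\in[1,2).$$

Thus $M\ge4d/\varepsilon\ge12d$. All block sides $b$ are powers of two with $b\ge b_1$. Here $b_1\ge5d^2M$ is a sufficiently large power of two that depends only on $d,\rho,\beta$.

Let $\xi$ be the configuration in a cubic block of side $b$, with $|\xi|$ particles. Let $D(\xi)$ be its set of broken internal bonds. For $b=L$, the block is the torus cut open. Two bonds are adjacent if they lie in a common unit square, and the connected components of $D(\xi)$ are its *contours*.

Every unit square contains an even number of broken bonds, all in the same contour, and the unit squares generate the cycles of the block. Each contour $\gamma$ therefore equals $D(\tau_\gamma)$ for some configuration $\tau_\gamma$, which we choose with $|\tau_\gamma|\le b^d/2$. Up to a constant, $\xi$ is the sum modulo two ($\oplus$) of the $\tau_\gamma$.

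Let $\Gamma_s$ be the union of the contours with at least $s$ bonds. For $1\le s\le d\log_2b$, define

$$g(s)=\tfrac M2|\Gamma_s|-d\,2^{-s}b^d .$$

Let $s^*$ be the smallest maximizer of $g$, and set

$$\Gamma=\Gamma_{s^*},\qquad\chi=\bigoplus_{|\gamma|<s^*}\tau_\gamma,\qquad Y=g(s^*)-4dMb^{d-1}.$$

The configuration $\chi$ is the noise that we keep. The *yield* $Y$ will bound the profit from below. The block is *foggy* if $Y\ge dMb^{d-1}$ and $\varepsilon\le|\xi|/b^d\le1-\varepsilon$. Otherwise it is *clear*.

Order the sites of the block by their largest coordinate, breaking ties lexicographically. The set $S_m$ of the first $m$ sites is a cube with one incomplete layer. The *surgery* replaces $\xi$ by

$$\xi'=\mathbf 1_{S_m}\oplus\chi ,$$

where $m$ is the smallest number for which $|\xi'|=|\xi|$.

**Lemma 1.** *Suppose that $\varepsilon\le|\xi|/b^d\le1-\varepsilon$.*

1. *The surgery is well defined, and $|\chi|\le\varepsilon b^d/2$.*
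2. *It changes the energy by $\Delta H\le-|\Gamma|+3db^{d-1}$. There is a self-delimiting bit string $u$, its record, such that $(\xi',u)$ determines $\xi$ and $-M\Delta H-|u|\ge Y$.*
3. *It is carried out by a list of at most $db^{d+1}$ bond exchanges inside the block. The list depends only on $\xi$. Along it, the energy never exceeds its starting value by more than $5d^2b^{d-1}$.*

*Moreover, every clear block has $|D(\xi)|\le2d\varepsilon b^d$. Every clear block and every output of the surgery differs in at most $\varepsilon b^d$ sites from a configuration with at most $11db^{d-1}$ broken internal bonds.*

The proof is in Methods. Part 2 is a constructive Peierls argument: describing the long contours costs less than the energy they release.

## Storing free energy

The lifting runs a fixed program of $J$ instructions, called *gates*. Its lifting variables are:

- a *frame*, consisting of a translation and a cyclic permutation of the axes, which fixes the coordinates used by the program;
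- a clock $j\in\{0,\dots,J\}$ and a direction $\sigma=\pm$;
- a demon energy $E\in\{0,1,2,\dots\}$;
- one memory slot, holding a bit string, for each *job* of the program.

A slot is empty at all clock values before its job begins. An empty slot costs nothing, and a nonempty slot costs its length plus a *rent* $\kappa$. The clock carries a *toll* that depends on $j$. The stationary weight is proportional to $e^{-\lambda K}$, where

$$K=MH+E+\text{slot costs}+\text{toll}.\tag{2}$$

Since $\lambda M=\beta$, this weight has the form $\pi(\eta)\nu(a)$.

**Jobs.** A job is assigned to a cube $Q$ of side $\ell$, tiled by blocks of side $b$. Its rent satisfies $\kappa\le\ell^{d-1}$. The job is *active* if at least a fraction $\varepsilon$ of its blocks are foggy, and it then performs the surgery on each foggy block. The job with $b=L$ is always active and always performs the surgery. A job consists of three kinds of gates.

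1. One *copy gate* writes the configuration on $Q$ into the slot if the job is active. Otherwise it does nothing.
2. Then $db|Q|$ *exchange gates* execute the lists of Lemma 1, block after block. They read the bonds from the copy in the slot, and not from $\eta$.
3. One *compression gate* replaces the copy by one flag bit per block, marking the treated blocks, followed by their records.

Each gate adjusts $E$ so that $K$ is conserved. It is undefined if $E$ would become negative.

**Lemma 2.** *A job runs to completion if $E\ge3|Q|$ at its start. If it is active and $b<L$, it increases $E$ by at least $\frac78\sum Y$, where the sum runs over the treated blocks.*

**The program.** Let $b_0$ be the largest power of two with $b_0^d\le(\log L)/100$. Let $\ell_0$ be the smallest power of two with $\ell_0\ge\log^2L$. Let $\theta$ be the largest power of $1/2$ with $\theta\le\delta/(100d)$, and let $v=\theta\delta/20$. The program has four stages.

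1. *Entry.* One gate charges the toll $\kappa_0$ to the demon.
2. *Ignition.* Jobs with $\ell=b=b_0$ and rent $\kappa_0$ tile the cube of side $\ell_0^2$ at the origin of the frame. This stage ends at the clock value $J_0$.
3. *Checkpoint.* One gate raises the toll to $\kappa_1$. It is defined only if it leaves $E\ge4\ell_0^d$.
4. *Coarsening.* For $b=b_1,2b_1,4b_1,\dots,L$, the program makes a *pass*: jobs with $\ell=\max(b,\ell_0)$ and rent $\kappa_1$ tile $\Lambda$. Each pass is followed by $\lfloor vbV\rfloor$ *Metropolis gates*, which are ordinary steps of $P$ and leave $E$ unchanged. The last pass is followed by $L^{d+3}$ of them.

The toll is $0$ at $j=0$, then $\kappa_0$ up to $j=J_0$, and $\kappa_1$ thereafter. We take

$$\kappa_0=\lceil\log J_0\rceil+3=O(\log\log L),\qquad\kappa_1=\lceil\log J\rceil+3=O(\log L).$$

For large $L$, we then have $b_0\ge b_1$, and every job satisfies $\kappa\le\ell^{d-1}$.

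**The Markov chain.** With probability $L^{-d-2}$, a step redraws all lifting variables from $\nu$. Otherwise it proceeds as follows.

- If $\sigma=+$, apply gate $j+1$ and increase $j$. If that gate is undefined, or if $j=J$, flip $\sigma$ instead.
- If $\sigma=-$ and $j\ge1$, apply the inverse of gate $j$ and decrease $j$. If the inverse is undefined, flip $\sigma$ instead. A Metropolis gate serves as its own inverse.
- If $\sigma=-$ and $j=0$, the chain is *at rest*. Make one Metropolis step, redraw the frame and $E$ from their marginals under $\nu$, and set $\sigma=+$.

**Lemma 3.** *This chain is an irreducible and aperiodic lifting with $p\ge1/3$. The rest states have $\nu$-probability at least $3/8$.*

Finding the contours, lists and records of a job takes $O(b|Q|)$ elementary operations. This is proportional to the number of its gates.

## Coarsening growth exponents

We use two elementary estimates, proved in Methods. First, one exchange changes $I_r$ by

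$$|\Delta I_r|\le\frac2{rV}.\tag{3}$$

Second, if $\eta$ differs in at most $qV$ sites from a configuration $\eta^\circ$, then

$$I_r(\eta)\le q+\frac{r\,H(\eta^\circ)}{2V}.\tag{4}$$

**Proof of Theorem 1.** A redraw of all lifting variables occurs during the first $O(L^{d+1})$ steps with probability $O(1/L)$. We discard this event. Let $f(\eta)$ be the fraction of frames in which the block $[0,b_0)^d$ is foggy.

*Step 1: if $f(\eta_0)\ge2\varepsilon$, the checkpoint is passed within $L$ steps, with high probability.*

An attempt starts at rest. If it is blocked at or before the checkpoint, it retraces its gates exactly and returns to rest within $2J_0+3$ steps. Only its initial Metropolis step has then changed $\eta$, and this changes $f$ by at most $2b_0^d/V$. Hence $f\ge\varepsilon$ throughout the first $\sqrt L$ attempts.

In each of them, with probability at least $\varepsilon/2$, the fresh frame makes at least a fraction $\varepsilon/2$ of the ignition blocks foggy. Independently, the fresh demon has $E\ge\kappa_0+3b_0^d$ with probability

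$$e^{-\lambda(\kappa_0+3b_0^d)}\ge L^{-1/10}.$$

Suppose that both events occur. By Lemma 2, all ignition jobs run, and each foggy block adds at least one unit to $E$. At the checkpoint,

$$E\ge\frac{\varepsilon\,\ell_0^{2d}}{2b_0^d}\ge4\ell_0^d+\kappa_1 ,$$

so the attempt succeeds. All $\lfloor\sqrt L\rfloor$ attempts fail with probability at most $\exp(-\varepsilon L^{2/5}/4)$. Together they take fewer than $L$ steps, because $J_0$ is polylogarithmic in $L$.

*Step 2: while the program runs forward, $R(t)\ge ct$ for $t\ge t_0$.*

A job leaves at most a fraction $\varepsilon$ of its blocks foggy and untreated. There are $dV/b$ bonds between blocks. By Lemma 1, the configuration after the pass at scale $b$ is therefore within $2\varepsilon V$ sites of one with $H\le12dV/b$. Equation (4) gives

$$I_r\le2\varepsilon+6dr/b\tag{5}$$

at the end of that pass, whatever the configuration was before.

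Take $r=\theta b$, which is an integer for large $b_1$. By Eq. (3), the following Metropolis gates raise $I_r$ by at most $2v/\theta$.

Let $\eta^{\rm in}$ and $\eta^{\rm out}$ be the configurations before and after the next pass, at scale $2b$. Methods shows that at every moment of this pass,

$$I_r\le I_r(\eta^{\rm in})+I_r(\eta^{\rm out})+d\theta+o(1).\tag{6}$$

Applying Eq. (5) at both scales, we obtain

$$I_r\le4\varepsilon+10d\theta+2v/\theta+o(1)\le\delta/2 .$$

Thus $R\ge\theta b$ from the end of the pass at scale $b$ to the end of the pass at scale $2b$. Equation (5) also gives $R\ge\theta L$ at the end of the last pass.

A pass and its Metropolis gates last between $db$ and $(d+1)b$ sweeps, apart from the Metropolis gates after the last pass. The pass at scale $b$ therefore ends by time $1+2(d+1)b$. Set $t_0=1+2(d+1)b_1$. If $b$ is the scale of the last pass completed at a time $t\ge t_0$, then $t\le5(d+1)b$. Consequently,

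$$R(t)\ge\frac{\theta t}{5(d+1)}.$$

*Step 3: part (a).*

Suppose that $f(\eta_0)\ge2\varepsilon$. After the checkpoint, $E\ge4\ell_0^d$. By Lemma 2, no job with $b\le\ell_0$ is blocked, and none lowers $E$. These passes last at least $d\ell_0\gg(\log L)^{1/d}$ sweeps, so Step 2 gives the claim.

Suppose instead that $f(\eta_0)<2\varepsilon$. Then some tiling by blocks of side $b_0$ has a foggy fraction below $2\varepsilon$. By Lemma 1, $\eta_0$ is within $3\varepsilon V$ sites of a configuration with $H\le12dV/b_0$. For $r=\theta b_0$ and $t\le\delta r/8$, Eqs. (3) and (4) give

$$I_r(t)\le3\varepsilon+6d\theta+2t/r\le\delta/2 .$$

Hence $R(t)\ge r\ge t$ in this range. Since $b_0$ is of order $(\log L)^{1/d}$, the claim follows for $c$ small enough.

*Step 4: part (b).*

Averaged over frames, $|D(\xi)|/b_0^d$ equals $(1-1/b_0)H(\eta_0)/V\ge\delta/2$. By Lemma 1, this average is at most $df+2d\varepsilon$. Thus $f\ge18\varepsilon$, and Step 1 applies.

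The first pass starts with $H\ge\delta V-4dL$, and it runs to completion as in Step 3. Of the broken bonds, at most $dV/b_1$ lie between blocks. At most $2d\varepsilon V$ lie in clear blocks, and at most $d\varepsilon V$ lie in foggy blocks of inactive jobs. The others lie in treated blocks.

Using $g(s^*)\ge g(1)$ in Lemma 2, we find that the first pass adds at least

$$\frac7{16}MV\Big(\delta-3d\varepsilon-\frac{9d}{b_1}-\frac dM-o(1)\Big)\ge\frac{M\delta V}3\ge4V$$

to the demon. No later job with $b<L$ lowers $E$, so every job runs to completion.

Step 2 now applies up to the end $t^*$ of the last pass, and $dL\le t^*\le1+2(d+1)L$. The configuration at that time is $\mathbf 1_{S_m}\oplus\chi$, with $|\chi|\le\varepsilon V$. Every contour of $\chi$ has fewer than $\log_2V$ bonds. By Eq. (7) in Methods, it encloses at most $(\log_2V)^2$ sites. ∎

**Proof of Theorem 2.** If $R(t)=r\ge r_0$, then $I_r$ has fallen by at least $\delta/4$. By Eq. (3), this takes at least $\delta rV/8$ exchanges. Only $tV$ are available, which proves (a).

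For a reversible chain with kernel $W$, the Carne–Varopoulos bound [15] states that

$$W^n(\eta_0,\eta)\le2\sqrt{\pi(\eta)/\pi(\eta_0)}\;e^{-\operatorname{dist}(\eta_0,\eta)^2/(2n)},$$

where the distance counts transitions of the chain. There are at most $2^V$ configurations, and $0\le H\le dV$. Summing over $\eta$ with $n=tV$, we obtain, for any $r\ge r_0$,

$$\Pr\big(R(t)\ge r\big)\le2\exp\Big(AV-\frac{\delta^2r^2V}{128\,t}\Big).$$

For $r\ge16\sqrt{At}/\delta$, this is at most $2e^{-AV}$, which proves (b). ∎

## Non-reversible steady-state dynamics

In the steady state, $E$ is geometrically distributed and independent of everything else. A given step then passes the checkpoint with probability at most $e^{-4\ell_0^d}$. The chain makes ordinary Metropolis steps at rest, and its attempts at ignition almost always fail. Ballistic transport appears when the configuration holds excess free energy for the demon to collect.

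Ref. [5] reports a similar contrast for event chains, whose droplets move during coarsening but hardly move in equilibrium. In the present chain, the contrast follows directly from the conservation of $K$ in Eq. (2). The initial state hides no resource, since the rest states have a stationary probability of at least $3/8$.

## Conclusion and outlook

We have proved that lifting the local Metropolis algorithm can raise the coarsening growth exponent of a phase-separating particle system to its maximal value, $\alpha=1$, in every dimension $d\ge2$. In two dimensions, the time to form a single drop is of order $L^3$ steps. This is the smallest value that the law $L^{2+1/\alpha}$ of Ref. [5] can take for a local algorithm on the lattice gas.

The result has limits. The threshold $\beta_0$ is very large, and we have not optimized it. The moves are local, but the program reads whole blocks and needs memory that grows with the system. It establishes what lifting can achieve and is not tuned for practical use. Like Ref. [5], we measure the time to reach a single drop. We claim no bound on the total-variation mixing time or on equilibrium autocorrelations.

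It remains open whether $\alpha=1$ can be reached with memory as small as that of an event chain, at all temperatures below the critical point, or in the Lennard-Jones system.

## Materials and Methods

### Surgery on a block (proof of Lemma 1)

*Noise.* Bollobás and Leader [16] showed that a set of $n\le b^d/2$ sites of the block has at least $\min_{1\le k\le d}k\,n^{1-1/k}b^{d/k-1}$ boundary bonds inside the block. Since $b^d\ge n$, this is at least $n^{1-1/d}$. Hence

$$|\tau_\gamma|\le|\gamma|^{d/(d-1)}\le|\gamma|^2.\tag{7}$$

For $s<s^*$, the inequality $g(s)\le g(s^*)$ gives $|\Gamma_s|-|\Gamma|\le(2d/M)2^{-s}b^d$. Therefore

$$|\chi|\le\sum_{|\gamma|<s^*}|\gamma|^2=\sum_{s<s^*}\big(|\Gamma_s|-|\Gamma|\big)\le\frac{2d}Mb^d\le\frac\varepsilon2b^d .$$

As $m$ runs from $0$ to $b^d$, the number $|\mathbf 1_{S_m}\oplus\chi|$ moves in unit steps from $|\chi|$ to $b^d-|\chi|$. It therefore takes the value $|\xi|$. This proves part 1.

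*Energy.* The set $S_m$ is closed under decreasing a coordinate. Each axis-parallel line thus contains at most one bond of $D(\mathbf 1_{S_m})$, so $|D(\mathbf 1_{S_m})|\le db^{d-1}$. Also,

$$D(\xi')\subset\big(D(\xi)\setminus\Gamma\big)\cup D(\mathbf 1_{S_m}).$$

At most $2db^{d-1}$ non-internal bonds touch the block. Hence $\Delta H\le-|\Gamma|+3db^{d-1}$.

*Record.* The record has three parts.

- A header of fixed width gives $s^*$, $m$, the number of contours in $\Gamma$, and the value of $\xi\oplus\chi$ at one corner. It has $O(\log b)\le b^{d-1}$ bits.
- The first bonds of these contours, in a fixed enumeration of the bonds, are given by their successive gaps. A gap $h$ takes $\lfloor h/2^{s^*}\rfloor+1+s^*$ bits, with the quotient in unary and the remainder in binary [17]. Each contour has at least $s^*$ bonds, so this part has at most $d2^{-s^*}b^d+2|\Gamma|$ bits.
- Each contour is explored from its first bond. For every bond found, $6(d-1)$ bits say which adjacent bonds belong to the contour.

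In total, $|u|\le6d|\Gamma|+d2^{-s^*}b^d+b^{d-1}$. Since $M\ge12d$, this gives $-M\Delta H-|u|\ge Y$.

The record determines $\xi\oplus\chi$, whose broken bonds are exactly $\Gamma$. It also determines $S_m$, and hence $\chi=\xi'\oplus\mathbf 1_{S_m}$. This recovers $\xi$ and proves part 2.

*Exchanges.* In the order defined above, let $x_1,x_2,\dots$ be the sites that must be emptied and $y_1,y_2,\dots$ those that must be filled. There are at most $b^d/2$ pairs $(x_i,y_i)$, and we transpose them one after another.

For each pair, choose a shortest path with bonds $e_1,\dots,e_k$. Exchanging along $e_1,\dots,e_k,e_{k-1},\dots,e_1$ transposes its ends and restores its other sites. The path has at most $db$ sites, so the whole list has at most $db^{d+1}$ exchanges.

After $i$ transpositions, consider the two nested initial segments that end at $x_i$ and $y_i$. The configuration equals $\xi'$ on the smaller one and $\xi$ outside the larger one. Between them, it equals either $\min(\xi,\xi')$ throughout or $\max(\xi,\xi')$ throughout.

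A bond that is broken within one of these three regions belongs to $D(\xi)\cup D(\xi')$, and thus to $D(\xi)\cup D(\mathbf 1_{S_m})$. The boundaries of the two segments contain at most $2db^{d-1}$ bonds, and so does the boundary of the block. A transposition in progress affects at most $2d^2b$ further bonds. The energy therefore rises by at most

$$5db^{d-1}+2d^2b\le5d^2b^{d-1},$$

which proves part 3.

*Clear blocks.* If the density is below $\varepsilon$ or above $1-\varepsilon$, compare $\xi$ with the empty or the full block. Both claims follow at once.

Otherwise $g(s)<5dMb^{d-1}$ for all $s$, so that

$$|\Gamma_s|\le10db^{d-1}+(2d/M)2^{-s}b^d .$$

For $s=1$ and large $b$, this gives $|D(\xi)|\le2d\varepsilon b^d$. For $s=d\log_2b$, it gives $|\Gamma_s|\le11db^{d-1}$. By Eq. (7), deleting all shorter contours changes at most

$$\sum_{s<d\log_2b}|\Gamma_s|\le10d^2b^{d-1}\log_2b+\varepsilon b^d/2\le\varepsilon b^d$$

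sites. Finally, an output of the surgery differs from $\mathbf 1_{S_m}$ in $|\chi|$ sites. ∎

### Accounting for a job (proof of Lemma 2)

An inactive job does nothing. For an active job, the copy costs $|Q|+\kappa\le2|Q|$.

A foggy block has $|\Gamma|\ge10db^{d-1}$, so its completed surgery lowers $H$. The block in progress borrows at most $5d^2Mb^{d-1}\le b^d$ from the demon. An initial energy $E\ge3|Q|$ therefore suffices for the copy gate and all exchange gates.

After compression, Lemma 1 shows that the net change of $E$ is at least

$$\sum Y-(\ell/b)^d-\kappa .$$

For $b<L$, we have $\sum Y\ge\varepsilon dM\,\ell^d/b\ge16\,\ell^d/b$, while the two subtracted terms total at most $2\ell^d/b$. The gain is thus at least $\frac78\sum Y$.

For $b=L$, taking $s=d\log_2L$ gives $g(s^*)\ge-d$. The loss is then $O(ML^{d-1})\le V$, so compression is also affordable. ∎

### Lifted Markov chain (proof of Lemma 3)

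*Gates on arbitrary states.* An exchange gate acts as the identity unless the slot holds a configuration on $Q$ that makes the job active and whose list has an entry for this gate.

The compression gate acts as the identity if the slot is empty. Otherwise it is defined only if the slot holds such a configuration and $\eta$ agrees on $Q$ with the corresponding output.

Apart from the Metropolis gates, every gate is then a partial injection that conserves $K$. For compression, injectivity follows from part 2 of Lemma 1. For the other gates it is immediate.

*Normalization.* The weights of nonempty strings sum to

$$\sum_u e^{-\lambda|u|}\le\sum_{n\ge1}(2/e)^n<3 .$$

Relative to the states with $j=0$, those with $j\ge1$ have total weight at most

$$\big(J_0e^{-\kappa_0}+Je^{-\kappa_1}\big)\big(1+3e^{-\kappa_0}\big)^{J_0}\big(1+3e^{-\kappa_1}\big)^J\le2e^{-3}\exp(6e^{-3})<\tfrac13 .$$

Hence $\nu(j=0)\ge3/4$, and half of this weight is at rest.

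*Global balance.* Write a state as $(z,j,\sigma)$. Suppose that $j\ge1$ and that gate $j$ is deterministic. If $z$ is in the image of this gate, then $(z,j,+)$ is entered only from its unique preimage. If not, it is entered only from $(z,j,-)$. In both cases the predecessor has the same weight.

The same argument applies to $(z,j,-)$, with the domain of gate $j+1$ in place of the image. The state $(z,J,-)$ is entered from $(z,J,+)$. Metropolis gates preserve $\pi$. The step from rest preserves the conditional distribution of $z$ at $j=0$. A redraw from $\nu$ preserves $\pi\otimes\nu$. Thus $\pi\otimes\nu$ is stationary.

*Flows.* Whether an exchange gate attempts a move, and on which bond, depends only on the frame, the clock, the direction and the slots. In the steady state, these are independent of $\eta$ and $E$. The frame is uniform and the frames act transitively on bonds, so the attempted bond is uniform.

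The exchange is accepted if $E\ge M\Delta H$, which has probability $\min(1,e^{-\beta\Delta H})$. Exchange gates therefore contribute a multiple of the Metropolis flow. So do the Metropolis gates and the steps from rest. This proves Eq. (1), with $p\ge\frac38(1-L^{-d-2})\ge\frac13$.

A redraw can produce any value of the lifting variables, including the current one. Metropolis steps from rest connect all configurations. The chain is thus irreducible and aperiodic. ∎

### Coarse-grained densities (proof of Eqs. 3, 4 and 6)

An exchange changes $\rho_x$ for at most $2r^{d-1}$ cubes, each by at most $r^{-d}$. The function $w\mapsto w(1-w)$ is 1-Lipschitz on $[0,1]$, which gives Eq. (3).

Next, choose a uniform cube of side $r$ and two independent uniform sites $y,z$ in it. Then

$$I_r(\eta)=\tfrac12\Pr(\eta_y\ne\eta_z).$$

Join $y$ to $z$ by moving along one axis after another. Given the displacement, $y$ is uniform on $\Lambda$, and the path makes fewer than $r$ steps along each axis. It therefore meets a fixed set $F$ of bonds with probability at most $r|F|/V$.

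If $\eta_y\ne\eta_z$, then either $\eta$ differs from $\eta^\circ$ at $y$ or $z$, or the path meets a broken bond of $\eta^\circ$. This gives Eq. (4).

For Eq. (6), consider a moment during the pass at scale $2b$. Partition $\Lambda$ into blocks, and split the block in progress into the three regions used in the proof of Lemma 1. At most

$$\frac{dV}{2b}+2d(2b)^{d-1}\le\frac{3dV}{2b}$$

bonds join different parts. On each part, the configuration equals $\eta^{\rm in}$, $\eta^{\rm out}$, their minimum or their maximum. The only exception is a path of at most $2db$ sites, on which a transposition is in progress.

Two unequal sites in the same part and off this path are unequal in $\eta^{\rm in}$ or in $\eta^{\rm out}$. Hence

$$I_r\le I_r(\eta^{\rm in})+I_r(\eta^{\rm out})+\frac{3dr}{4b}+\frac{2db}V .$$

With $r=\theta b$ and $2b\le L$, this yields Eq. (6). ∎
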